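\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage[lined,boxed]{algorithm2e}
\usepackage{geometry}

\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\amax{a_{\max}}
\def\amin{a_{\min}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Analysis of Online Covering with Sums of $\ell_q$-Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem $\min\{\sum_e c_e\|x(S_e)\|_{q_e} : Ax\ge\one,\ x\ge 0\}$, in which the rows of a non-negative matrix $A$ are revealed one at a time, together with its dual packing problem. Nagarajan and Shen proved that both admit an $O(\log d+\log\rho)$ competitive ratio, where $d$ bounds the row sparsity and the sizes $|S_e|$, and $\rho$ is the largest ratio between two non-zero entries of $A$. We give a short proof of their theorem. It rests on one inequality, proved by asking whether a normalized coordinate of $x$ lies above or below that of a test vector. The proof needs no phases, no reduction to disjoint sets and no case analysis on the exponents. The same inequality shows that the ratio for covering is logarithmic in the row sparsity alone.
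\end{abstract}

\section{Introduction}
Many online algorithms are built by maintaining a fractional solution to a relaxation and rounding it as the input arrives. For covering and packing LPs, the fractional step is handled by the online primal-dual method~\cite{AAABN09,BN09,GN14}: the variables of a violated constraint grow multiplicatively, and its dual variable records how long this takes. Azar et al.~\cite{ABC16} carried the method over to convex objectives whose gradient is coordinatewise non-decreasing.

An $\ell_q$-norm with $q>1$ does not have this property, since raising one coordinate lowers the partial derivatives in the others. Nagarajan and Shen~\cite{NS17,SN20} showed that the method is nevertheless log-competitive for weighted sums of such norms, and applied this to buy-at-bulk network design and throughput maximization. In this paper we keep their primal update and replace its analysis by a much shorter one.

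\subsection{Our Results and Techniques}
Fix sets $S_1,\dots,S_r\subseteq[n]$, which may overlap, weights $c_e\ge0$ and real exponents $q_e\ge1$.\footnote{A term with $q_e=\infty$ can be given the exponent $1+\log_2|S_e|$. This changes the norm and its dual by a factor of at most two.} Write $x(S)$ for the restriction of $x$ to $S$, and let $f_e(x)=c_e\|x(S_e)\|_{q_e}$. For a non-negative $m\times n$ matrix $A$ with non-zero rows, the covering problem is
\begin{equation}\label{eq:cover}
\min\Big\{\,f(x)=\sum_{e=1}^r f_e(x)\ :\ Ax\ge\one,\ x\in\R^n_+\Big\}.
\end{equation}
With $\frac1{p_e}+\frac1{q_e}=1$, the dual packing problem is
\begin{equation}\label{eq:pack}
\max\Big\{\,\sum_{k=1}^m y_k\ :\ A^Ty=\sum_{e=1}^r\mu_e,\ \ \|\mu_e(S_e)\|_{p_e}\le c_e\ \ \forall e\in[r],\ \ y\ge0\Big\},
\end{equation}
where each $\mu_e\in\R^n$ vanishes outside $S_e$. Row $k$ of $A$ arrives in round $k$. The algorithm must then satisfy it without decreasing any $x_i$, and must fix $y_k$.

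Let $\Delta$ be the largest number of non-zeros in a row, and let $d=\max\{\Delta,\max_e|S_e|\}$. Let $\amax$ and $\amin$ be the largest and smallest non-zero entries of $A$, and let $\rho=\amax/\amin$. We prove the main theorem of~\cite{NS17} in the following explicit form.

\begin{theorem}\label{thm:main}
Let $L=2\ln(1+d^2\rho)$. There is a deterministic online algorithm that maintains non-decreasing $x$ and $(y,\mu)$ such that, after every round, $x$ is feasible for~\eqref{eq:cover}, $(y,\mu)/L$ is feasible for~\eqref{eq:pack}, and $f(x)\le4\sum_ky_k$. Hence both problems have competitive ratio $4L=O(\log d+\log\rho)$.
\end{theorem}

The algorithm does not need to know $d$ or $\rho$. As in~\cite{NS17}, the dual solution that it builds is approximately feasible. To output an exactly feasible one online, we divide by $L$ or by a known upper bound on it.

\paragraph*{The previous approach~\cite{NS17}} The difficulty is to bound $\|\mu_e(S_e)\|_{p_e}$. Nagarajan and Shen first make the sets $S_e$ disjoint, by copying variables and running a separation oracle over an exponential family of constraints. For each set, they then cut the execution into phases in which $\sum_{i\in S_e}x_i^{q_e}$ grows by a factor $\theta$, and add up estimates for the individual phases. The initial phase and the case $q_e=1$ have their own arguments, and $\theta$ is tuned separately for $1<q_e<2$ and $q_e\ge2$.

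\paragraph*{Our approach} We handle overlaps by dividing each increase of $(A^Ty)_i$ among the sets that contain $i$, in proportion to $\nabla_if_e(x)$. Each $\mu_e$ then depends only on the gradient of its own norm $N=\|x(S_e)\|_{q_e}$ and on the growth of $x$. We test $\mu_e$ against a unit vector $z$. While $x_i/N\ge z_i$, the contribution of coordinate $i$ is paid for by the growth of $\ln N$. While $x_i/N<z_i$, the partial derivative $(x_i/N)^{q_e-1}$ is at most the constant $z_i^{q_e-1}$, so the usual logarithmic estimate for linear costs~\cite{BN09} applies. Lemma~\ref{lem:key} consists of these two observations.

\paragraph*{Application} Taking the test vectors from an optimal solution removes both $\rho$ and the sizes $|S_e|$ from the covering bound. This matches the $O(\log\Delta)$ ratio for linear objectives~\cite{GN14}. The proof of Theorem~\ref{thm:main} does not use this result.

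\begin{theorem}\label{thm:cover}
The same algorithm is $16\ln(16\Delta)$-competitive for~\eqref{eq:cover}.
\end{theorem}

\subsection{Related Work}
The updates of $x$ and $y$ below are those of~\cite{ABC16,NS17}, except that we use the sparsity of the current row in place of $d$. Lemmas~\ref{lem:weak} and~\ref{lem:cost} are standard steps that also appear there. Our contribution is the division of the dual among the sets, Lemma~\ref{lem:key}, and its two uses.

The analysis of~\cite{NS17,SN20} has been reused in later work. Grigorescu, Lin and Song~\cite{GLS24} adapt it to algorithms with predictions. Kesselheim, Molinaro and Singla~\cite{KMS24} extend the phase argument to compositions of $p$-supermodular norms, with a ratio that has a squared logarithm and grows with $p$. Integral versions of such problems are treated in~\cite{KMPS25}.

Two other papers give covering bounds that are free of $\rho$. Thang~\cite{Thang17} states an $O(\log\Delta)$ bound for $\ell_q$-norm costs in a configuration LP framework. There the cost is a function on $\{0,1\}^n$, and fractional solutions are charged by its multilinear extension, which differs from the objective in~\eqref{eq:cover}. Kesselheim, Molinaro, Patton and Singla~\cite{KMPS26} obtain $O(\log\Delta)$ for fractional set cover under Orlicz norms, which include $\ell_q$, and under Lov\'asz extension norms. Their theorem is stated for $0/1$ rows, and it establishes the existence of an algorithm through a minimax argument and martingale inequalities.

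\section{Preliminaries}\label{sec:prelim}
\paragraph{Free variables.} We discard each term with $c_e=0$ or $S_e=\emptyset$, setting $\mu_e=0$. A variable that lies in no remaining set costs nothing. Any row containing such a variable is satisfied for free and gets $y_k=0$, so we ignore these rows and variables. From now on, all $c_e$ are positive and the sets $S_e$ cover $[n]$.

\paragraph{The gradient.} On the positive orthant $f$ is smooth, and
\begin{equation}\label{eq:grad}
\nabla_if_e(x)=c_e\left(\frac{x_i}{\|x(S_e)\|_{q_e}}\right)^{q_e-1}\ \text{ for } i\in S_e,\qquad \nabla_if_e(x)=0\ \text{ otherwise.}
\end{equation}
In particular, $0<\nabla_if(x)\le\sum_ec_e$.

\paragraph{The starting point.} When the first row arrives we set $x=\delta\one$, with $\delta>0$ so small that
\begin{equation}\label{eq:start}
\delta\le1/\amin\qquad\text{and}\qquad f(\delta\one)\le\tfrac12f(x')\ \text{ for every feasible }x'.
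\end{equation}
This needs only the first row. If $\sigma=\sum_ia_{1i}$, then every feasible $x'$ has a coordinate of value at least $1/\sigma$, and so $f(x')\ge\min_ec_e/\sigma$. Thus $\delta=\min_ec_e/(2\sigma f(\one))$ works; it is at most $1/\sigma\le1/\amin$ because $f(\one)\ge\min_ec_e$.

\begin{lemma}\label{lem:weak}
If $x$ is feasible for~\eqref{eq:cover} and $(y,\mu)$ is feasible for~\eqref{eq:pack}, then $\sum_ky_k\le f(x)$.
\end{lemma}
\begin{proof}
By H\"older's inequality, $\sum_ky_k\le y^TAx=\sum_e\mu_e(S_e)^Tx(S_e)\le\sum_ec_e\|x(S_e)\|_{q_e}$.
\end{proof}

\section{Algorithm and analysis}\label{sec:algo}
The algorithm runs in continuous time $\tau$, and a dot denotes the derivative in $\tau$. The variables $y$ and $\mu$ start at zero.

\medskip
\begin{algorithm}[H]
\LinesNumbered
\DontPrintSemicolon
Let $d_k$ be the number of non-zeros in the arriving row $k$\;
\While{$\sum_ia_{ki}x_i<1$}{
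raise each $x_i$ with $a_{ki}>0$ at rate $\dot x_i=(a_{ki}x_i+1/d_k)/\nabla_if(x)$\;
raise $y_k$ at rate $\dot y_k=1$\;
raise each $\mu_{e,i}$ at rate $\dot\mu_{e,i}=a_{ki}\,\nabla_if_e(x)/\nabla_if(x)$\;
}
\caption{Round $k$ of the primal-dual algorithm}\label{alg}
\end{algorithm}
\medskip

A coordinate $x_i$ grows only while $a_{ki}x_i<1$, so $x$ stays in the box $[\delta,1/\amin]^n$, where the rates are smooth. Every moving coordinate has speed at least $1/(d_k\sum_ec_e)$. Hence each round is well defined and ends in finite time with its row satisfied. Each $\mu_e$ is non-negative and vanishes outside $S_e$. Since $\sum_e\dot\mu_{e,i}=a_{ki}$, the equation $A^Ty=\sum_e\mu_e$ always holds.

Consider the end of any round, and let $\bar x$ be the value of $x$ at that point. We place the rounds so far consecutively on a time interval $[0,T]$, so that $T=\sum_ky_k$.

\begin{lemma}\label{lem:cost}
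$f(\bar x)\le4T$.
\end{lemma}
\begin{proof}
During round $k$, the objective grows at rate $\sum_{i:a_{ki}>0}(a_{ki}x_i+1/d_k)\le2$. Together with~\eqref{eq:start}, this gives $f(\bar x)\le f(\delta\one)+2T\le\frac12f(\bar x)+2T$.
\end{proof}

The next lemma is the main step. The only property of the algorithm that it uses is that $x$ is positive and non-decreasing.

\begin{lemma}\label{lem:key}
For every $e\in[r]$, every $\varepsilon>0$ and every $z\in\R_+^{S_e}$ with $\|z\|_{q_e}=1$,
\[
\int_0^T\sum_{i\in S_e}\nabla_if_e(x)\,\frac{z_i\,\dot x_i}{x_i+\varepsilon z_i}\,\mathrm d\tau\ \le\ 2c_e\ln\left(1+\frac{\|\bar x(S_e)\|_{q_e}}{\varepsilon}\right).
\]
\end{lemma}
\begin{proof}
Write $q=q_e$, $N=\|x(S_e)\|_q$, $\bar N=\|\bar x(S_e)\|_q$ and $\Lambda=\ln(1+\bar N/\varepsilon)$. With $g_i=(x_i/N)^{q-1}$ we have $\nabla_if_e(x)=c_eg_i$ and $\dot N=\sum_{i\in S_e}g_i\dot x_i$. Divide the integrand by $c_e$ and, at each time, split its terms into two groups.
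\begin{itemize}
\item If $x_i\ge z_iN$, then $\frac{z_i}{x_i+\varepsilon z_i}\le\frac1{N+\varepsilon}$. These terms contribute at most
\[
\int_0^T\frac{\sum_{i\in S_e}g_i\dot x_i}{N+\varepsilon}\,\mathrm d\tau=\int_0^T\frac{\dot N}{N+\varepsilon}\,\mathrm d\tau\le\Lambda.
\]
\item If $x_i<z_iN$, then $g_i\le z_i^{q-1}$ and $x_i<z_i\bar N$. Substituting $u=x_i$, these terms contribute at most
\[
\sum_{i:z_i>0}z_i^q\int_0^{z_i\bar N}\frac{\mathrm du}{u+\varepsilon z_i}=\sum_{i\in S_e}z_i^q\,\Lambda=\Lambda.
\]
\end{itemize}
Adding the two bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:dual}
$\|\mu_e(S_e)\|_{p_e}\le L\,c_e$ for every $e\in[r]$.
\end{lemma}
\begin{proof}
By duality of norms, there is a $z\ge0$ with $\|z\|_{q_e}=1$ such that the final value of $\mu_e$ satisfies $\|\mu_e(S_e)\|_{p_e}=z^T\mu_e(S_e)$. Let $\varepsilon=1/(d\,\amax)$. For $i\in S_e$ with $a_{ki}>0$, the update rules in round $k$ and the bound $z_i\le1$ give
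\[
\dot\mu_{e,i}=\nabla_if_e(x)\,\frac{\dot x_i}{x_i+1/(d_ka_{ki})}\le\nabla_if_e(x)\,\frac{\dot x_i}{x_i+\varepsilon z_i}.
\]
If $a_{ki}=0$, then $\dot\mu_{e,i}=\dot x_i=0$. So $z^T\mu_e(S_e)$ is at most the integral in Lemma~\ref{lem:key}. Since $\|\bar x(S_e)\|_{q_e}\le d/\amin$, that integral is at most $2c_e\ln(1+d^2\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that $\bar x$ is feasible, and Lemma~\ref{lem:dual} shows that $(y,\mu)/L$ is feasible. By Lemmas~\ref{lem:weak} and~\ref{lem:cost},
\[
T/L\ \le\ \mathrm{OPT}\eqref{eq:pack}\ \le\ \mathrm{OPT}\eqref{eq:cover}\ \le\ f(\bar x)\ \le\ 4T.
\]
The two ends differ by a factor $4L$, so each solution is within this factor of its optimum.
\end{proof}

\section{Application to Covering with Arbitrary Coefficients}
For packing, a dependence on $\rho$ cannot be avoided, even with linear constraints~\cite{BN09}. For covering, we can bypass the dual and compare with the optimum directly.

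\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $x^*$ be optimal for~\eqref{eq:cover}, and let $R=f(\bar x)/f(x^*)$. During round $k$, every $i$ with $a_{ki}>0$ satisfies
\[
\min\{1,a_{ki}x_i^*\}\,(x_i+x_i^*/\Delta)\ \le\ x_i^*\,(a_{ki}x_i+1/d_k)\ =\ x_i^*\,\nabla_if(x)\,\dot x_i.
\]
Also $\sum_i\min\{1,a_{ki}x_i^*\}\ge1$, because $x^*$ satisfies row $k$. Dividing by $x_i+x_i^*/\Delta$, summing over $i$ and integrating, we get
\[
T\ \le\ \sum_{e=1}^r\int_0^T\sum_{i\in S_e}\nabla_if_e(x)\,\frac{x_i^*\,\dot x_i}{x_i+x_i^*/\Delta}\,\mathrm d\tau.
\]
Let $w_e=\|x^*(S_e)\|_{q_e}$. The terms with $w_e=0$ vanish. To each other term apply Lemma~\ref{lem:key} with $z=x^*(S_e)/w_e$ and $\varepsilon=w_e/\Delta$. Then Jensen's inequality, with weights $f_e(x^*)/f(x^*)$, gives
\[
T\ \le\ 2\sum_{e:w_e>0}f_e(x^*)\ln\left(1+\Delta\,\frac{f_e(\bar x)}{f_e(x^*)}\right)\ \le\ 2f(x^*)\ln(1+\Delta R).
\]
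By Lemma~\ref{lem:cost}, $R\le8\ln(1+\Delta R)$. Since $1+\Delta R\le16\Delta(1+R/16)$, it follows that $R\le8\ln(16\Delta)+R/2$. Therefore $R\le16\ln(16\Delta)$.
\end{proof}

\end{document}
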